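\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\bx{{\mathbf x}}
\def\bxi{{\boldsymbol\xi}}
\def\bet{{\boldsymbol\eta}}
\def\hh{{\mathrm h}}
\def\vv{{\mathrm v}}

\title[Two-parameter stochastic differential equations]{Uniqueness and regularity for two-parameter stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A one-parameter stochastic differential equation, driven by an arbitrary two-parameter semimartingale, is shown to have a two-parameter semimartingale as its solution when the coefficients are bounded and have a bounded Lipschitz derivative. No weaker modulus of continuity for the derivative suffices. It is also shown that the hyperbolic systems studied by Norris have a unique maximal solution for locally Lipschitz coefficients and general boundary values, and that every local solution is regular.
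\end{abstract}

\maketitle

\section{Introduction}

In Malliavin's first approach to integration by parts on Wiener space \cite{M}, the Brownian motion driving a stochastic differential equation is made to evolve in a second time $t$, and a calculus in $t$ is applied to the solution. To do this by stochastic calculus, one must know that solving an equation in one parameter preserves the semimartingale property in the other.

Stochastic calculus in the plane goes back to Cairoli and Walsh \cite{CW} and Wong and Zakai \cite{WZ}. Hajek \cite{H} found a class of semimartingales closed under its operations. Norris \cite{N95} developed the calculus so as to treat systems of the form
\begin{equation}\label{SYS}
\begin{gathered}
d_sd_tx_{st}=a(d_sd_tw_{st})+b(d_sx_{st},d_tx_{st}),\\
d_sp_{st}=c(d_sx_{st}),\qquad d_tq_{st}=e(d_tx_{st}),
\end{gathered}
\end{equation}
where $w$ is a Brownian sheet and each differential may enter linearly and quadratically.

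The strongest result on (\ref{SYS}) known to us is \cite[Theorem 4.2]{N09}, which completes an argument of \cite{N95}. It assumes that the coefficients are bounded and Lipschitz, that $b$ depends on $x$ alone, and that all boundary values are semimartingales with bounded characteristics. It gives a maximal solution which is unique among \emph{regular} solutions, meaning those for which certain companion processes are jointly continuous. Whether every local solution is regular is left open there. It also shows that $p$ is a two-parameter semimartingale, provided $c$ has Lipschitz first and second derivatives and does not depend on $q$.

We remove these restrictions and find the optimal modulus of smoothness for $c$.
\begin{itemize}
\item The semimartingale property of $p$ holds for \emph{every} driving semimartingale $x$, whether or not it solves a hyperbolic equation. The coefficient $c$ may depend on $q$, and only its first derivative need be Lipschitz (Theorem \ref{CLOSE}).
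\item Every local solution of (\ref{SYS}) is regular, so uniqueness holds without qualification. All four coefficients may be locally Lipschitz functions of $(x,p,q)$. The boundary values of $x$ may be arbitrary semimartingales, and those of $p$ and $q$ arbitrary continuous adapted processes. We also obtain an explosion criterion which involves only the variation of $x$ in one direction (Theorem \ref{MAIN}).
\item The Lipschitz condition on $\nabla c$ cannot be replaced by any weaker modulus of continuity. For scalar integrals $\int f(x)\,d_sy$ the exact condition is $f''\in L^2_{\rm loc}$ (Theorem \ref{SHARP}).
\end{itemize}
The integrability conditions in the definition of a semimartingale are not spelled out in \cite{N09}. We fix them in Section \ref{REV}, and our statements refer to that class. It contains all processes whose kernels are almost surely locally square-integrable.

In \cite{N09} the semimartingale property of $p$ is obtained by adjoining $p$ to $x$ in a larger hyperbolic system, whose coefficients involve $\nabla^2c$ and must be Lipschitz. We instead bound the characteristics of the Picard iterates and pass to a weak limit. Our construction of a solution of (\ref{SYS}) uses the auxiliary system of \cite{N95,N09}. What is new in that part is an a priori estimate for arbitrary local solutions, together with a chaining argument along random lines.

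Without noise, (\ref{SYS}) includes the wave maps equation in null coordinates. Our integrability conditions are stochastic analogues of the scale-invariant $L^1$ conditions used for that equation by Keel and Tao \cite{KT}; see also \cite{BJ,BJR}. Wave maps with Brownian data are studied in \cite{BJ,BLS}, by other methods and with other notions of solution.

Section \ref{REV} sets up the calculus. Section \ref{DRV} treats equations driven by a given semimartingale, and Section \ref{HYP} treats the system (\ref{SYS}). Section \ref{OPT} shows how much smoothness is needed.

\section{Review of two-parameter stochastic calculus}\label{REV}

As in \cite{N09}, $w$ is an $m$-dimensional Brownian sheet indexed by $\R^2$, and $\cF_{st}$ is the completed $\sigma$-algebra generated by $w$ on $(-\infty,s]\times(-\infty,t]$. Put $H=L^2([-1,\infty);\R^m)$. Then
$$
W_s(h)=\int_0^s\!\int_{-1}^\infty h(\ell)\,d_rd_\ell w_{r\ell},\qquad
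W'_t(h)=\int_{-1}^\infty\!\int_0^th(r)\,d_rd_\ell w_{r\ell}
$$
are cylindrical Brownian motions on $H$, for the filtrations $(\cF_{s\infty})$ and $(\cF_{\infty t})$ respectively. We call the $s$-direction horizontal and the $t$-direction vertical. Each statement has a mirror image, which we use freely.

Norms of tensors are Hilbert--Schmidt norms, and $[h]=hh^*$. Integrands are measurable and adapted, and stochastic integrals depending on a parameter are taken in measurable versions. We write BDG for the Burkholder--Davis--Gundy inequalities for continuous local martingales in Hilbert space. These hold for every \emph{moderate} function, by which we mean a convex increasing $\Phi$ with $\Phi(0)=0$ and $\Phi(2r)\le C\Phi(r)$.

An adapted process $x$ in $\R^d$ is an \emph{$s$-semimartingale} if, for each $t$,
$$
x_{st}=x_{0t}+\int_0^s(X_{rt}\,dW_r+\xi_{rt}\,dr),
$$
where $X_{st}\in\R^d\otimes H$ is supported in $[-1,t]$ and, almost surely,
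\begin{equation}\label{DOM}
\int_0^T\sup_{t\le T}\big(|X_{st}|^2+|\xi_{st}|\big)\,ds<\infty\quad\text{for all }T.
\end{equation}
We call $(X,\xi)$ the \emph{horizontal characteristics} of $x$. Taking $t=0$ defines a semimartingale on the $s$-axis. The mirror notion is a \emph{$t$-semimartingale}, with \emph{vertical characteristics} $(Y,\eta)$.

A \emph{kernel} is an adapted process $k=(k^\circ,k^{11},k^{10},k^{01},k^{00})$ with
$$
k^\circ_{st}\in\R^d\otimes\R^m,\quad k^{11}_{st}\in\R^d\otimes H\otimes H,\quad
k^{10}_{st},k^{01}_{st}\in\R^d\otimes H,\quad k^{00}_{st}\in\R^d.
$$
We require $k^{11}_{st}$, $k^{10}_{st}$ and $k^{01}_{st}$ to be supported in $[-1,t]\times[-1,s]$, $[-1,t]$ and $[-1,s]$ respectively. The first factor of $H$ in $k^{11}$ is paired with $dW$ and the second with $dW'$. The kernel is \emph{admissible} if, almost surely, on every square $[0,T]^2$,
\begin{multline}\label{ADM}
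\iint\big(|k^\circ|^2+|k^{11}|^2+|k^{00}|\big)\,ds\,dt\\
+\int\Big(\int|k^{10}|^2ds\Big)^{1/2}dt+\int\Big(\int|k^{01}|^2dt\Big)^{1/2}ds<\infty.
\end{multline}
Given characteristics on the two axes, set
\begin{equation}\label{HC}
\begin{aligned}
X_{st}&=X_{s0}+k^\circ_{s\cdot}1_{(0,t]}+\int_0^t(k^{11}_{s\ell}\,dW'_\ell+k^{10}_{s\ell}\,d\ell),\\
\xi_{st}&=\xi_{s0}+\int_0^t(k^{01}_{s\ell}\,dW'_\ell+k^{00}_{s\ell}\,d\ell),
\end{aligned}
\end{equation}
and
\begin{equation}\label{VC}
\begin{aligned}
Y_{st}&=Y_{0t}+k^\circ_{\cdot t}1_{(0,s]}+\int_0^s(k^{11}_{rt}\,dW_r+k^{01}_{rt}\,dr),\\
\eta_{st}&=\eta_{0t}+\int_0^s(k^{10}_{rt}\,dW_r+k^{00}_{rt}\,dr).
\end{aligned}
\end{equation}

The next lemma is classical for square-integrable kernels \cite{CW}. For extensions under almost sure conditions see \cite{C,WZ2}. The localization at the end of the proof is a device of Brossard \cite{B}.

\begin{lemma}\label{FUB}
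Let $k$ be admissible, and let $x_{s0}$ and $x_{0t}$ be semimartingales on the axes which agree at the origin. Then there is a continuous process $x$, with these boundary values, which is an $s$-semimartingale with characteristics {\rm(\ref{HC})} and a $t$-semimartingale with characteristics {\rm(\ref{VC})}.
\end{lemma}

\begin{proof}
We may assume that the boundary values vanish, and we work on $[0,T]^2$. Let $\nu\in\{1,2\}$. Stop at the first $t$ for which $\int_0^T(\int_0^t|h_{s\ell}|^2d\ell)^{\nu/2}ds$ exceeds $\epsilon$, and apply BDG for each $s$. This gives
\begin{equation}\label{LEN}
\PP\Big(\int\sup_t\Big|\int_0^th_{s\ell}\,dW'_\ell\Big|^\nu ds>L\Big)
\le\frac{C\epsilon}L+\PP\Big(\int\Big(\int|h|^2dt\Big)^{\nu/2}ds>\epsilon\Big).
\end{equation}
Use this for $h=k^{11}$, $\nu=2$ and for $h=k^{01}$, $\nu=1$, and use Minkowski's inequality for the other terms. We find that (\ref{DOM}) holds, and that its left side tends to $0$ in probability when the left side of (\ref{ADM}) does. Hence both sides of the identity
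$$
\int_0^s(X_{rt}\,dW_r+\xi_{rt}\,dr)=\int_0^t(Y_{s\ell}\,dW'_\ell+\eta_{s\ell}\,d\ell)
$$
depend continuously on $k$, in probability. The identity holds for elementary kernels by inspection, for bounded kernels by density in $L^2$, and in general by truncation.

The contributions of $k^{10}$, $k^{01}$ and $k^{00}$ are continuous by dominated convergence, so suppose these vanish. Put $J=\iint(|k^\circ|^2+|k^{11}|^2)$. If $\E J<\infty$, then $x$ is an $L^2$-martingale. It has a continuous version, by approximation and Cairoli's inequality $\E\sup|x_{st}|^2\le16\,\E|x_{TT}|^2$; see \cite{CW}.

In general, put $\varepsilon_{st}=\PP(J>L\mid\cF_{st})$. The kernel $k1_{\{\varepsilon\le1/2\}}$ is adapted, and
$$
\E\iint(|k^\circ|^2+|k^{11}|^2)1_{\{\varepsilon\le1/2\}}\le2\,\E(J1_{\{J\le L\}})<\infty.
$$
By Cairoli's inequality for $\varepsilon$, this kernel equals $k$ almost everywhere, outside an event of probability at most $64\,\PP(J>L)$. Outside that event the two kernels give the same process. Now let $L\to\infty$.
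\end{proof}

A process as in Lemma \ref{FUB} is a \emph{(two-parameter) semimartingale}. This is the representation used in \cite{N09}, with the auxiliary variables attached to Lebesgue integrals integrated out. The process determines its characteristics and its kernel almost everywhere. For almost all $s$, the characteristics (\ref{HC}) are continuous in $t$.

An \emph{adapted initial open set} is a random union $\cD$ of rectangles $[0,s)\times[0,t)$ such that $\{(s,t)\in\cD\}\in\cF_{st}$ for all $s,t$. A process is a semimartingale \emph{in $\cD$} if there are such sets $\cD_N\uparrow\cD$ on each of which it agrees with a semimartingale. The same convention applies to $s$- and $t$-semimartingales.

Parts (a) and (b) of the next lemma are rules of the calculus of \cite{N95}. We check that they hold under (\ref{ADM}).

\begin{lemma}\label{CALC}
Let $x$ be a semimartingale with kernel $k$.

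{\rm(a)} Let $f$ be a locally bounded $t$-semimartingale with characteristics $(F,\varphi)$. Then $\int_0^sf_{rt}\,d_rx_{rt}$ has a version which is a semimartingale, with kernel
$$
\big(fk^\circ,\ fk^{11}+X\otimes F,\ fk^{10}+\varphi X+k^{11}F,\ fk^{01}+\xi F,\ fk^{00}+\varphi\xi+k^{01}F\big).
$$

{\rm(b)} The process $\int_0^sd_rx_{rt}\otimes d_rx_{rt}=\int_0^s[X_{rt}]\,dr$ is a semimartingale.

{\rm(c)} Let $y$ be a $t$-semimartingale with characteristics $(Y,\eta)$, and let $\nabla g$ be bounded and Lipschitz. Then $g(y)$ is a $t$-semimartingale with characteristics $(\nabla g(y)Y,\nabla g(y)\eta+\theta)$, where $|\theta|\le C|Y|^2$ and $C$ depends only on $g$.
\end{lemma}

\begin{proof}
For almost all $(s,\ell)$, the process $t\mapsto X_{st}(\ell)$ vanishes for $t<\ell$ and is a continuous one-parameter semimartingale from time $\ell\vee0$ onwards. For $\ell>0$ it starts from $k^\circ_{s\ell}$. Apply It\^o's product rule in $t$ to $fX(\ell)$, $f\xi$ and $[X(\ell)]$, and use the stochastic Fubini theorem in $\ell$. This puts $(fX,f\xi)$ in the form (\ref{HC}), with the stated kernel. It also puts $(0,[X])$ in that form, with a kernel whose only non-zero components are the last two. These are bounded by $2|X||k^{11}|$ and by $2|X||k^{10}|+|k^{11}|^2+|k^\circ|^2$.

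By Lemma \ref{FUB}, it remains to check admissibility. For $X\otimes F$, $\varphi X$, $\xi F$ and $\varphi\xi$, this is immediate from (\ref{DOM}) and its mirror image. Put $\Lambda=\int\sup_s|F|^2dt$. By Cauchy--Schwarz,
\begin{gather*}
\int\Big(\int|k^{11}F|^2ds\Big)^{1/2}dt\le\Lambda^{1/2}\Big(\iint|k^{11}|^2\Big)^{1/2},\\
\iint|k^{01}F|\le\Lambda^{1/2}\int\Big(\int|k^{01}|^2dt\Big)^{1/2}ds.
\end{gather*}
This proves (a). The mirror inequalities, with $X$ in place of $F$, prove (b).

For (c), apply It\^o's formula to mollifications of $g$, whose second derivatives are uniformly bounded. In the limit, the increments in $t$ of $g(y)-\int\nabla g(y)\,d_ty$ are dominated by those of $C\int|Y|^2dt$. Take $\theta$ to be the density of this process.
\end{proof}

We also need a one-parameter form of Gronwall's lemma.

\begin{lemma}\label{GRON}
Let $\Phi$ be moderate, let $\sigma$ be an $(\cF_{s\infty})$-stopping time, and write $\|y\|=\sup_{s<\sigma}|y_s|$. Let $y^j$ and $g^j$ be continuous adapted processes in a Hilbert space such that, for $s<\sigma$,
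$$
y^{j+1}_s=g^j_s+\int_0^s(G^j\,dW+\gamma^jdr),\qquad |G^j|^2\le\lambda|y^j|^2,\quad|\gamma^j|\le\lambda|y^j|,
$$
where $\lambda$ is adapted and $\int_0^\sigma\lambda\,dr\le M$. Then
$$
\sup_j\E\Phi(\|y^j\|)\le C(\Phi,M)\Big(\E\Phi(\|y^0\|)+\sup_j\E\Phi(\|g^j\|)\Big).
$$
If $y^j$ does not depend on $j$, the term in $y^0$ may be omitted.
\end{lemma}

\begin{proof}
Put $\sigma_0=0$. For $i\ge1$, let $\sigma_i$ be the smaller of $\sigma$ and the first time when $\int_0^s\lambda\,dr>i\epsilon$. Put $n^j_i=\E\Phi(\sup_{s<\sigma_i}|y^j_s|)$. By BDG and the inequality $\Phi(\sqrt\epsilon\,r)\le\sqrt\epsilon\,\Phi(r)$, we can choose $\epsilon$ so that
$$
n^{j+1}_{i+1}\le C\big(n^{j+1}_i+\E\Phi(\|g^j\|)\big)+\tfrac12n^j_{i+1}.
$$
Induction on $j$, and then on $i\le M/\epsilon+1$, gives the first assertion. For the second, stop also when $|y|$ exceeds $L$, absorb the last term into the left side, and let $L\to\infty$.
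\end{proof}

\section{Equations driven by a two-parameter semimartingale}\label{DRV}

Consider, for each $t$, the equation
\begin{equation}\label{SDE}
d_sp_{st}=c_1(p_{st},q_{st})\,d_sx_{st}+c_2(p_{st},q_{st})\,(d_sx_{st}\otimes d_sx_{st}),
\end{equation}
where $x$, $q$ and $p_{0t}$ are given, and write $c=(c_1,c_2)$. Dependence of $c$ on $x$ is covered by making $x$ a component of $q$.

\begin{theorem}\label{CLOSE}
Let $x$ be a semimartingale, let $q$ be a $t$-semimartingale, and let $p_{0t}$ be a semimartingale on the $t$-axis.

{\rm(a)} If $c$ is bounded and $\nabla c$ is bounded and Lipschitz, then the solution of {\rm(\ref{SDE})} has a version which is a two-parameter semimartingale.

{\rm(b)} Suppose only that $\nabla c$ is locally Lipschitz, and that $x$ and $q$ have the stated properties in an adapted initial open set $\cD$. If $p$ solves {\rm(\ref{SDE})} in $\cD$, and $p$ and $q$ are continuous there, then $p$ is a semimartingale in $\cD$.
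\end{theorem}

\begin{proof}
By Lemma \ref{CALC}(b), we may adjoin the quadratic variation to $x$ and so assume that $c_2=0$. For (a), it suffices to work on a square $[0,T]^2$. Define
$$
p^0_{st}=p_{0t},\qquad f^j=c(p^j,q),\qquad p^{j+1}_{st}=p_{0t}+\int_0^sf^j_{rt}\,d_rx_{rt}.
$$
By the one-parameter theory, $p^j_{st}\to p_{st}$ in probability for each $(s,t)$. By Lemma \ref{CALC} and induction, each $p^j$ is a semimartingale.

Write $(P^j,\pi^j)$, $(Q,\chi)$ and $(F^j,\varphi^j)$ for the vertical characteristics of $p^j$, $q$ and $f^j$. Lemma \ref{CALC}(c) gives
$$
F^j=\nabla_pc\,P^j+\nabla_qc\,Q,\qquad
\varphi^j=\nabla_pc\,\pi^j+\nabla_qc\,\chi+\theta^j,
$$
with $|\theta^j|\le C(|P^j|^2+|Q|^2)$. Put $d\tilde Y=k^{11}dW+k^{01}ds$. By Lemma \ref{CALC}(a) and (\ref{VC}), along almost every horizontal line,
\begin{equation}\label{PP}
\begin{aligned}
P^{j+1}_s&=P_0+(f^jk^\circ)1_{(0,s]}+\int_0^s(f^j\,d\tilde Y+F^j\,dx),\\
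\pi^{j+1}_s&=\pi_0+\int_0^s(f^j\,d\eta+F^j\cdot d\tilde Y+\varphi^j\,dx),
\end{aligned}
\end{equation}
where $(P_0,\pi_0)=(P_{0t},\pi_{0t})$ are the characteristics of $p_{0t}$.

We next bound these processes uniformly in $j$. The size of the data on the line $t$ is measured by
\begin{multline*}
\rho_{st}=|P_{0t}|^2+|\pi_{0t}|+\sup_{r\le s}(|Q_{rt}|^2+|\chi_{rt}|)
+\int_0^s(|k^\circ|^2+|k^{11}|^2+|k^{00}|)_{rt}\,dr\\
+\Big(\int_0^s|k^{01}_{rt}|\,dr\Big)^2+\Big(\int_0^s|k^{10}_{rt}|^2dr\Big)^{1/2}.
\end{multline*}
By (\ref{ADM}) and Minkowski's inequality, $\int_0^T\rho_{Tt}\,dt<\infty$ almost surely. Define the $(\cF_{s\infty})$-stopping time
$$
\sigma=T\wedge\inf\Big\{s:\int_0^T\rho_{st}\,dt+\int_0^s\sup_{t\le T}(|X_{rt}|^2+|\xi_{rt}|)\,dr>M\Big\}.
$$
The events $\Omega_M=\{\sigma=T\}$ increase to an almost sure event as $M\to\infty$. Put $\rho_t=\sup_{s<\sigma}\rho_{st}$, so that $\int_0^T\rho_t\,dt\le M$. By the lemma of de la Vall\'ee Poussin, there is a moderate $\Phi$ with $\Phi(r)/r\to\infty$ and $\E\int_0^T\Phi(\rho_t)\,dt<\infty$.

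Fix a line $t$ on which (\ref{PP}) holds, and use the notation of Lemma \ref{GRON}. In the first equation, let $g^j$ collect all terms except $\int\nabla_pc\,P^jdx$. By BDG, $\E\Phi(\|g^j\|^2)\le C\,\E\Phi(\rho_t)$. Lemma \ref{GRON}, for the moderate function $\Phi(r^2)$, gives
$$
\sup_j\E\Phi(\|P^j\|^2)\le C\,\E\Phi(\rho_t).
$$
In the second equation, let $g^j$ collect all terms except $\int\nabla_pc\,\pi^jdx$. Then
$$
\E\Phi(\|g^j\|)\le C\,\E\Phi\big(\rho_t+\|F^j\|\rho_t^{1/2}+\|\theta^j\|\big)
\le C\,\E\Phi(\rho_t+\|P^j\|^2).
$$
A second use of Lemma \ref{GRON} yields
\begin{equation}\label{UI}
\sup_j\E\Phi(\|P^j\|^2+\|\pi^j\|)\le C\,\E\Phi(\rho_t),
\end{equation}
with $C$ independent of $t$.

Thus the functions $N^j_t=\sup_{s<T}(|P^j_{st}|^2+|\pi^j_{st}|)$ are uniformly integrable on $\Omega_M\times[0,T]$ for every $M$. Choose $\epsilon_M>0$, decreasing fast enough, so that $\tilde\PP=\sum_M\epsilon_M1_{\Omega_M}\PP$ is a probability measure and the $N^j$ are uniformly integrable for $\tilde\PP\otimes dt$. Note that $\tilde\PP$ is equivalent to $\PP$.

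By the theorems of Dunford--Pettis and Mazur, there are convex combinations $(\bar P^j,\bar\pi^j)$ of the pairs $(P^i,\pi^i)$, $i\ge j$, which converge in $L^2\times L^1$ of $\tilde\PP\otimes ds\otimes dt$. Passing to a subsequence, we may assume that they converge almost everywhere and, for almost all $s$, in $L^2\times L^1$ of $\tilde\PP\otimes dt$. Let $(P,\pi)$ be the pointwise limit where it exists, and $0$ elsewhere. This pair is adapted. By convexity and Fatou's lemma, it satisfies the mirror image of (\ref{DOM}). So
$$
\hat p_{st}=p_{s0}+\int_0^t(P_{s\ell}\,dW'_\ell+\pi_{s\ell}\,d\ell)
$$
is a $t$-semimartingale. Take limits in the corresponding formula for the convex combinations of the $p^i$. This shows that, for almost all $s$ and every $t$, we have $\hat p_{st}=p_{st}$ almost surely. Therefore
$$
p_{st}=p_{0t}+\int_0^sc(\hat p_{rt},q_{rt})\,d_rx_{rt}
$$
almost surely, for every $(s,t)$. By Lemma \ref{CALC}, the right side has a version which is a semimartingale. This proves (a).

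For (b), choose $\cD_N\uparrow\cD$ on which $|(p,q)|<N$ and on which $x$ and $q$ agree with globally defined processes. Modify $c$ outside the ball of radius $N$ so that (a) applies. By one-parameter uniqueness and continuity, $p$ agrees on $\cD_N$ with the semimartingale given by (a).
\end{proof}

\section{Uniqueness and regularity for hyperbolic equations}\label{HYP}

We first make (\ref{SYS}) precise. The unknown is $\zeta=(x,p,q)\in\R^d\times\R^n\times\R^n$. Put $E=\R^d\oplus(\R^d\otimes\R^d)$, regard $\R^d$ as a subspace of $E$, and write
$$
d_s\bx=(d_sx,d_sx\otimes d_sx)=X\,dW+\bxi\,ds,\qquad \bxi=(\xi,[X]).
$$
Similarly $d_t\bx=Y\,dW'+\bet\,dt$. For each $\zeta$, the coefficient $b$ is a bilinear map on $E\times E$, and $c$ and $e$ are linear maps on $E$. Also $a(d_sd_tw)=a_1\,d_sd_tw+a_0\,ds\,dt$, where $a_0$ is the trace of the quadratic part of $a$.

Throughout this section, the coefficients are locally Lipschitz functions of $\zeta$. The boundary values $x_{s0}$ and $x_{0t}$ are semimartingales, and $p_{0t}$ and $q_{s0}$ are continuous and adapted.

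A \emph{local solution} is a continuous adapted process $\zeta$ on an adapted initial open set $\cD$, with the given boundary values, such that $d_sp=c(d_s\bx)$, $d_tq=e(d_t\bx)$, and $x$ is a semimartingale in $\cD$ with kernel
\begin{equation}\label{KER}
k=\big(a_1,\ b(X,Y),\ b(X,\bet),\ b(\bxi,Y),\ a_0+b(\bxi,\bet)\big).
\end{equation}
Then $p$ is automatically an $s$-semimartingale in $\cD$, and $q$ a $t$-semimartingale. By (\ref{HC}), on almost every vertical line,
\begin{equation}\label{LIN}
\begin{aligned}
X_{st}&=X_{s0}+a_1(\zeta_{s\cdot})1_{(0,t]}+\int_0^tb(X_{s\ell},d_\ell\bx_{s\ell}),\\
\xi_{st}&=\xi_{s0}+\int_0^t\big(a_0\,d\ell+b(\bxi_{s\ell},d_\ell\bx_{s\ell})\big).
\end{aligned}
\end{equation}

Let $d\beta$ and $d\beta^*$ be the restrictions of $b(\cdot,d_t\bx)$ to the two summands of $E$. On each vertical line, define \emph{companion processes} by $v_{s0}=I$, $v^*_{s0}=0$ and
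\begin{gather*}
d_tv=d\beta\,v,\qquad d_tv^{-1}=v^{-1}(d\beta\,d\beta-d\beta),\\
d_tv^*=v^{-1}(d\beta^*-d\beta\,d\beta^*)(v\otimes v).
\end{gather*}
Define $u,u^{-1},u^*$ on horizontal lines in the same way, from $b(d_s\bx,\cdot)$. The solution is \emph{regular} if these processes have versions continuous in $\cD$. They differ from the companion processes of \cite{N09} only by continuous invertible factors determined on the axes. This affects neither regularity nor the explosion criterion below.

By It\^o's formula, the unique solution of the linear equations (\ref{LIN}) is
\begin{equation}\label{VAR}
\begin{aligned}
X_{st}&=v_{st}\hat X_{st},\qquad \hat X_{st}=X_{s0}+(v^{-1}a_1)_{s\cdot}1_{(0,t]},\\
\xi_{st}&=v_{st}\Big\{\xi_{s0}+v^*_{st}[\hat X_{st}]+\int_0^t\big(v^{-1}a_0-v^*[v^{-1}a_1]\big)_{s\ell}\,d\ell\Big\}.
\end{aligned}
\end{equation}
Put $Z^\hh=(x,p,u,u^{-1},u^*)$, $Z^\vv=(x,q,v,v^{-1},v^*)$ and $Z=(Z^\hh,Z^\vv)$. The equations for these processes have the form
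\begin{equation}\label{AUX}
d_sZ^\hh=\Sigma(Z)(X\,dW+\bxi\,ds),\qquad d_tZ^\vv=\Sigma'(Z)(Y\,dW'+\bet\,dt),
\end{equation}
where $\Sigma$ and $\Sigma'$ are locally Lipschitz.

To allow for general boundary values, we measure distance along the axes using the data. Set
$$
\kappa_s=1+|X_{s0}|^2+|\xi_{s0}|,\qquad A(s)=\int_0^s\kappa_r\,dr,\qquad \psi(s)=(A(s),q_{s0}).
$$
Define $\kappa'_t$, $A'(t)$ and $\psi'(t)=(A'(t),p_{0t})$ symmetrically. Let $\cB_M$ be the set of $(s,t)$ such that $|\psi|<M$ on $[0,s]$ and $|\psi'|<M$ on $[0,t]$.

Let $\cE\subseteq\cB_M$ be an adapted initial open set. Let $R_s$ be the supremum of $(1+|(v,v^{-1},v^*)|)^4$ over the part of the vertical line $s$ which lies in $\cE$, and define $R'_t$ symmetrically. If the coefficients are bounded, then (\ref{VAR}) shows that, for almost all $s$ and for $(s,t),(s,t')\in\cE$,
\begin{gather}
\kappa_s^{-1/2}|X_{st}|+\kappa_s^{-1}|\bxi_{st}|\le CR_s,\label{B1}\\
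\kappa_s^{-1/2}|X_{st}-X_{st'}|+\kappa_s^{-1}|\bxi_{st}-\bxi_{st'}|
\le CR_s\big(|Z^\vv_{st}-Z^\vv_{st'}|+|t-t'|^{1/2}\big).\label{B2}
\end{gather}

A \emph{level} is a stopping time $\tau$ of $(\cF_{0t})$. It is $\cF_{0\infty}$-measurable, so we may integrate along the horizontal line at height $\tau$. The section $\cE^\tau=\{s:(s,\tau)\in\cE\}$ is an interval ending at an $(\cF_{s\infty})$-stopping time.

Suppose that an integral equation for a continuous process holds on all deterministic horizontal lines, with integrands continuous in $t$ and dominated as in (\ref{DOM}). Then it holds at every level. To see this, approximate $\tau$ from below by $2^{-j}\lfloor2^j\tau\rfloor$ and use dominated convergence. The same applies to vertical lines at stopping times of $(\cF_{s0})$.

Given levels $\tau_1,\tau_2$ and $\delta\in(0,1]$, put $\Delta y_s=y_{s\tau_2}-y_{s\tau_1}$ and
$$
\Omega_\delta=\{\tau_1\le\tau_2<\infty,\ |\psi'(\tau_2)-\psi'(\tau_1)|\le\delta^2\}\in\cF_{0\infty}.
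$$
Let $\mu$ be the measure $\PP(d\omega)\,dA(s)$, restricted to $\omega\in\Omega_\delta$ and $s\in\cE^{\tau_2}$. Its mass is at most $M$. For a process $g$, we write
\begin{itemize}
\item $g=O(\delta)$ if $\sup_{\cE^{\tau_2}}|g|$ has norm at most $C_\alpha\delta$ in $L^\alpha(\Omega_\delta)$ for all $\alpha<\infty$,
\item $g=O_\mu(\delta)$ if $g$ has norm at most $C_\alpha\delta$ in $L^\alpha(\mu)$ for all $\alpha<\infty$.
\end{itemize}
The constants must not depend on $\tau_1,\tau_2,\delta$. The first property implies the second. By BDG and Jensen's inequality,
\begin{equation}\label{OD}
\kappa^{-1/2}|G|+\kappa^{-1}|\gamma|=O_\mu(\delta)\quad\Longrightarrow\quad\int(G\,dW+\gamma\,ds)=O(\delta).
\end{equation}

The following form of Kolmogorov's criterion plays the part of \cite[Theorem 3.2.1]{N95}.

\begin{lemma}\label{KOL}
For each level $\tau$, let $y^\tau$ be a process which is almost surely bounded and continuous on $\cE^\tau$. Suppose that $y^{\tau_2}-y^{\tau_1}=O(\delta)$. Then there is a process $y$, almost surely bounded and continuous on $\cE$, such that $y_{\cdot\tau}=y^\tau$ on $\cE^\tau$ almost surely, for every level $\tau$.
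\end{lemma}

\begin{proof}
For a half-open dyadic cube $I\subset\R^{1+n}$, let $\tau_I$ be the first time that $\psi'$ hits the closure of $I$. Let $I_j(t)$ be the cube of side $2^{-j}$ containing $\psi'(t)$. Since $\tau_{I_j(t)}\le t$, we can define $y^{(j)}_{st}=y_s^{\tau_{I_j(t)}}$ on $\cE$.

Consider pairs of touching cubes $I,I'$, of side $2^{-j}$ or $2^{-j-1}$, which meet the ball of radius $M$. There are at most $C2^{(1+n)j}$ such pairs. Let $D_j$ be the supremum of $|y^{\tau_I}-y^{\tau_{I'}}|$ over these pairs and over the common sections. For large $j$, the hypothesis gives
$$
\|D_j\|_{L^\alpha}\le C2^{(1+n)j/\alpha-j/2},
$$
which is summable when $\alpha>2(1+n)$. So $y^{(j)}$ converges uniformly on $\cE$ to a bounded process $y$ which is continuous in $s$.

If $t'$ is close enough to $t$, then $I_j(t)$ and $I_j(t')$ touch. In that case $|y_{st}-y_{st'}|\le3\sum_{i\ge j}D_i$ whenever both points lie in $\cE$. Hence $y$ is continuous. Finally, the same union bound, applied to the pairs $(\tau_I,\tau)$, shows that $y^{(j)}_{\cdot\tau}\to y^\tau$ uniformly, in probability.
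\end{proof}

For a local solution, define the continuous increasing processes
$$
V_{st}=\sup_{\ell\le t}\int_0^s(|X_{r\ell}|^2+|\xi_{r\ell}|)\,dr,\qquad
V'_{st}=\sup_{r\le s}\int_0^t(|Y_{r\ell}|^2+|\eta_{r\ell}|)\,d\ell.
$$
Thus $V$ controls the quadratic variation of $x$, and the total variation of its drift, along horizontal lines. In the next lemma the solution is not assumed to be regular.

\begin{lemma}\label{APR}
Assume that the coefficients are bounded and Lipschitz. Consider a local solution with domain $\cD$, and an adapted initial open set $\cE\subseteq\cD\cap\cB_M$ on which $V\le M$.

{\rm(a)} Almost surely, $V'$ is bounded on $\cE$.

{\rm(b)} If also $V'\le M$ on $\cE$, then $Z$ has a version which is almost surely bounded and continuous on $\cE$.
\end{lemma}

\begin{proof}
At every level $\tau$ we have $\int_{\cE^\tau}(|X|^2+|\bxi|)\,ds\le2M$. Apply Lemma \ref{GRON} to $u$ and $u^{-1}$, and then BDG to $u^*$. We may do this on any event in $\cF_{0\infty}$, so
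\begin{equation}\label{RM}
\E\big((R'_\tau)^\alpha\mid\cF_{0\infty}\big)\le C_\alpha\quad\text{for all }\alpha<\infty.
\end{equation}
Let $\tau_1\le\tau_2$ be levels with $A'(\tau_2)\le A'(\tau_1)+\vartheta$, and put $\Gamma=\int_{\tau_1}^{\tau_2}(R'_t)^2\,dA'(t)$. Since $A'$ is $\cF_{0\infty}$-measurable, (\ref{RM}) and Jensen's inequality give $\|\Gamma\|_{L^\alpha}\le C_\alpha\vartheta$. By the mirror image of (\ref{B1}),
\begin{equation}\label{GAM}
\int_{\tau_1}^{\tau_2}(|Y_{st}|^2+|\bet_{st}|)1_{\{(s,t)\in\cE\}}\,dt\le C\Gamma\quad\text{for all }s.
\end{equation}
Taking $\tau_1=0$ and $A'(\tau_2)=M$ proves (a).

Now suppose that $V'\le M$ on $\cE$. Then the mirror image of (\ref{RM}) also holds. So $R$, and the values of $u,u^{-1},u^*$ at the two levels $\tau_1,\tau_2$, are bounded in every $L^\alpha(\mu)$. We shall prove that $\Delta Z^\hh=O(\delta)$. By changing $\tau_2$ off $\Omega_\delta$, we may assume that (\ref{GAM}) applies with $\vartheta=\delta^2$.

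We start with $Z^\vv$. On the vertical line $s$ we have $|\Sigma'(Z)|\le CR_s$. So BDG, (\ref{GAM}) and Cauchy--Schwarz give
$$
\E\big(|\Delta Z^\vv_s|^\alpha1_{\{s\in\cE^{\tau_2}\}}\mid\cF_{\infty0}\big)
\le C\,\E\big(\Gamma^\alpha+\Gamma^{2\alpha}\mid\cF_{\infty0}\big)^{1/2}.
$$
The right side does not depend on $s$, and $A$ is $\cF_{\infty0}$-measurable. Integrating against $dA(s)$ and taking expectations gives $\Delta Z^\vv=O_\mu(\delta)$. In particular, $\Delta q=O_\mu(\delta)$. Since $\tau_2-\tau_1\le\delta^2$, it follows from (\ref{B2}) that
\begin{equation}\label{DX}
\kappa^{-1/2}|\Delta X|+\kappa^{-1}|\Delta\bxi|=O_\mu(\delta).
\end{equation}

We now take the components of $Z^\hh$ in the order $x,p,u,u^{-1},u^*$. Their initial differences are $O(\delta)$, by the definition of $\psi'$ and, for $x$, by BDG. So $\Delta x=O(\delta)$ by (\ref{OD}) and (\ref{DX}). Using subscripts $1,2$ for the two levels, we have
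\begin{align*}
d\Delta p&=\{c(x_2,p_2,q_2)-c(x_2,p_1,q_2)\}(d\bx_2)\\
&\qquad+\{c(x_2,p_1,q_2)-c(\zeta_1)\}(d\bx_2)+c(\zeta_1)(d\Delta\bx).
\end{align*}
The last two terms have integrals $O(\delta)$, by (\ref{B1}), (\ref{OD}), (\ref{DX}) and H\"older's inequality. The first term has the form required in Lemma \ref{GRON}, with $\lambda=C(|X_{s\tau_2}|^2+|\bxi_{s\tau_2}|)$, whose integral over $\cE^{\tau_2}$ is at most $2CM$. Hence $\Delta p=O(\delta)$. Next,
$$
d\Delta u=b(\zeta_2)(d\bx_2,\Delta u)+\{b(\zeta_2)-b(\zeta_1)\}(d\bx_2,u_1)+b(\zeta_1)(d\Delta\bx,u_1).
$$
The same argument gives $\Delta u=O(\delta)$, and it applies equally to the linear equation for $u^{-1}$. Finally, each term of $d\Delta u^*$ contains a difference which has already been estimated, and its other factors have moments of all orders. So $\Delta u^*=O(\delta)$ by (\ref{OD}).

Lemma \ref{KOL} now proves (b) for $Z^\hh$. The claim for $Z^\vv$ follows by symmetry.
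\end{proof}

Following \cite{N95,N09}, we now regard (\ref{AUX}), together with (\ref{VAR}) and its mirror image, as a closed \emph{auxiliary system} for $Z$. The two copies $x^\hh,x^\vv$ of $x$, and also $u^{-1}$ and $v^{-1}$, are treated as separate unknowns, and the coefficients are evaluated at $(x^\hh,p,q)$. Every regular local solution of (\ref{SYS}) gives a continuous solution of this system.

Say that an increasing process on $\cD$ \emph{explodes} if, almost surely, it tends to $\infty$ as $(s,t)\uparrow z$, for every point $z$ in the boundary of $\cD$ in $[0,\infty)^2$. Write $\sup_{st}$ for the supremum over $[0,s]\times[0,t]$.

\begin{lemma}\label{EXI}
The auxiliary system has a continuous adapted solution $Z$, on an adapted initial open set $\cD$, of which every other such solution is a restriction. The process $\sup_{st}|Z|$ explodes. Moreover $x^\hh=x^\vv$, and $(x^\hh,p,q)$ is a regular local solution of {\rm(\ref{SYS})}.
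\end{lemma}

\begin{proof}
Fix $N$. On the right sides of the system, replace $Z$ by its radial retraction onto the ball of radius $N$. We solve this truncated system in $\cB_N$, writing it in integral form as $Z=\cT Z$.

The horizontal integrands, divided by $\kappa_s^{1/2}$ or $\kappa_s$ as in (\ref{B1}), are now bounded. When $Z$ is replaced by $\tilde Z$, they change by at most
$$
C|Z-\tilde Z|_{st}+C\Big(\int_0^t|Z-\tilde Z|^2_{s\ell}\,d\ell\Big)^{1/2}.
$$
Let $\cE\subseteq\cB_N$ be an adapted initial open set. Define $D(Z,\tilde Z;L)$ as the supremum of $\E(|Z-\tilde Z|^2_{\sigma\tau}1_{\{(\sigma,\tau)\in\cE\}})$ over stopping times $\sigma,\tau$ of the two axes with $A(\sigma)\le\vartheta_1$ and $A'(\tau)\le\vartheta_2$, where $\vartheta_1,\vartheta_2$ are constants with sum $L$. Doob's inequality and the changes of variable $\vartheta=A(s)$, $\vartheta=A'(t)$ give
\begin{equation}\label{CON}
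D(\cT Z,\cT\tilde Z;L)\le C\int_0^LD(Z,\tilde Z;\vartheta)\,d\vartheta,\qquad L\le2N.
\end{equation}
The bound remains true with a supremum along the line of integration inside the expectation on the left. Hence the truncated system has at most one continuous solution on $\cE$.

For existence, take $\cE=\cB_N$. Let $Z^0$ be the boundary values, extended as constants, and put $Z^{j+1}=\cT Z^j$. Suppose that $Z^0,\dots,Z^j$ have continuous versions. Apply BDG on the vertical lines at $A^{-1}(\vartheta)$ and integrate in $\vartheta$. This gives $\Delta Z^{\vv,j}=O_\mu(\delta)$, uniformly in $j$. By (\ref{B2}) and (\ref{OD}),
$$
\Delta Z^{\hh,j+1}=g^j+\int(G^jdW+\gamma^jds),
$$
where $g^j=O(\delta)$, $|G^j|^2\le C\kappa|\Delta Z^{\hh,j}|^2$ and $|\gamma^j|\le C\kappa|\Delta Z^{\hh,j}|$. Lemma \ref{GRON} gives $\Delta Z^{\hh,j+1}=O(\delta)$, uniformly in $j$. By Lemma \ref{KOL} and its mirror image, $Z^{j+1}$ has a continuous version.

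By (\ref{CON}), the iterates $Z^{\hh,j}$ converge in $L^2$, uniformly along the line at each level. By Fatou's lemma, the limit satisfies the hypothesis of Lemma \ref{KOL}. The same holds for $Z^{\vv,j}$. We obtain a continuous limit $Z^{(N)}$, which solves the truncated system by (\ref{CON}).

Put $\cD_N=\{(s,t)\in\cB_N:\sup_{st}|Z^{(N)}|<N\}$. Let $\tilde Z$ be any continuous solution of the untruncated system. On the part of its domain in $\cB_N$ where $\sup_{st}|\tilde Z|<N$, it solves the truncated system and so equals $Z^{(N)}$. That part is therefore contained in $\cD_N$. It follows that the $\cD_N$ increase, that the $Z^{(N)}$ define a solution $Z$ on $\cD=\bigcup_N\cD_N$, and that $\tilde Z$ is a restriction of $Z$. If $\sup_{st}|Z|$ stayed bounded as $(s,t)\uparrow z$, then continuity of $Z^{(N)}$ would give $z\in\cD_N$ for large $N$. So $\sup_{st}|Z|$ explodes.

By It\^o's formula, the unknowns $u^{-1}$ and $v^{-1}$ are the inverses of $u$ and $v$. Since $x^\vv$ has vertical characteristics $(Y,\eta)$, the formulae (\ref{VAR}) imply (\ref{LIN}), with $x^\vv$ as integrator. The mirror statement also holds. Thus (\ref{HC}) and (\ref{VC}) hold in $\cD$ for the kernel (\ref{KER}). By (\ref{B1}), the product of this kernel with $1_{\cD_N}$ is admissible. The semimartingale which it defines in Lemma \ref{FUB} has, on $\cD_N$, the horizontal characteristics of $x^\hh$ and the vertical characteristics of $x^\vv$. So it equals both processes there, which proves the last assertion.
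\end{proof}

We can now prove the main result on (\ref{SYS}). Put
$$
S_{st}=\sup\nolimits_{st}|(x,p,q)|,\qquad U_{st}=\sup\nolimits_{st}|(u,u^{-1},v,v^{-1})|.
$$

\begin{theorem}\label{MAIN}
Let $a,b,c,e$ be locally Lipschitz functions of $(x,p,q)$. Let $x_{s0}$ and $x_{0t}$ be semimartingales which agree at the origin, and let $p_{0t}$ and $q_{s0}$ be continuous and adapted.

{\rm(a)} Every local solution of {\rm(\ref{SYS})} is regular. There is a local solution, with domain $\cD$ say, of which every local solution is a restriction.

{\rm(b)} Each of the processes $S+V$, $S+V'$ and $S+U$ explodes. If the coefficients are bounded and Lipschitz, then each of $V$, $V'$ and $U$ explodes.

{\rm(c)} If $\nabla c$ is locally Lipschitz and $p_{0t}$ is a semimartingale, then $p$ is a two-parameter semimartingale in $\cD$. The mirror statement holds for $e$ and $q$.
\end{theorem}

\begin{proof}
If the coefficients are bounded and Lipschitz, replace $S$ by $0$ in what follows. Otherwise, on a set where $S<M$, we may modify the coefficients outside a ball so that they are bounded and Lipschitz.

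Consider any local solution. The sets
$$
\cE_M=\{(s,t)\in\cB_M:\text{the solution is defined at $(s,t)$ and }(S+V+V')_{st}<M\}
$$
are adapted initial open sets which exhaust its domain. By Lemma \ref{APR}(b), $Z$ has a continuous version on each of them. So the solution is regular, and (a) follows from Lemma \ref{EXI}.

Now take the maximal solution. Since $Z$ is bounded on each $\cE_M$ and $\sup_{st}|Z|$ explodes, $S+V+V'$ explodes. By Lemma \ref{APR}(a), $V'$ is bounded on $\cD\cap\cB_M\cap\{S+V<M\}$ for every $M$. Hence $S+V$ explodes, and by symmetry so does $S+V'$.

To prove that $S+U$ explodes, it now suffices to show that $V$ is bounded on $\cE=\cD\cap\cB_M\cap\{S+U<M\}$. On this set, (\ref{VAR}) gives
\begin{equation}\label{LG}
|X_{st}|^2\le C\kappa_s,\qquad|\bxi_{st}|\le C\kappa_s\Big(1+\sup_{\ell\le t}|v^*_{s\ell}|\Big).
\end{equation}
For $\vartheta_1,\vartheta_2\le M$, put $\sigma=A^{-1}(\vartheta_1)$, $\tau=(A')^{-1}(\vartheta_2)$ and
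$$
h(\vartheta_1,\vartheta_2)=\E\sup_{s\le\sigma}|u^*_{s\tau}|+\E\sup_{t\le\tau}|v^*_{\sigma t}|,
$$
where the suprema are restricted to points of $\cE\cap\cD_N$. Then $h\le2N$. The equations for $u^*$ and $v^*$, with BDG, (\ref{LG}) and its mirror image, give
$$
h(\vartheta_1,\vartheta_2)\le C+C\int_0^{\vartheta_1}h(\vartheta,\vartheta_2)\,d\vartheta+C\int_0^{\vartheta_2}h(\vartheta_1,\vartheta)\,d\vartheta,
$$
with $C$ independent of $N$. By Gronwall's lemma, $h$ is bounded independently of $N$. Let $N\to\infty$ and use (\ref{LG}) again to obtain
$$
\E\sup_\cE V\le C+C\int_0^Mh(\vartheta,M)\,d\vartheta<\infty.
$$
This proves (b). Part (c) is Theorem \ref{CLOSE}(b), with $(x,q)$ in the role of $q$.
\end{proof}

Explosion can occur with constant coefficients. For example, $\log(e^{-s}+e^{-t}-1)$ solves $d_sd_tx=-d_sx\,d_tx$ with boundary values $-s$ and $-t$.

When the boundary values have bounded characteristics, as in \cite{N09}, the kernels satisfy much more than (\ref{ADM}). The kernel of $x$ is then bounded on $\cD_N$, by (\ref{B1}). In case (c), the vertical characteristics of $p$ satisfy (\ref{PP}) with the superscripts erased. Stop on leaving $\cD_N$ and take $\Phi(r)=r^\alpha$ in the proof of (\ref{UI}). This shows that the kernel of $p$ has uniformly bounded moments of every order on $\cD_N$.

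\section{Optimality of the smoothness condition}\label{OPT}

The simplest case of (\ref{SDE}) is a scalar integral, and here we can find the exact condition. Let
$$
B_s=\int_0^s\!\int_{-1}^0d_rd_\ell w^1_{r\ell},\qquad B'_t=\int_{-1}^0\!\int_0^td_rd_\ell w^1_{r\ell}.
$$
These are independent Brownian motions.

\begin{theorem}\label{SHARP}
Let $f:\R\to\R$ be bounded and Lipschitz, and put $p_{st}=\int_0^sf(x_{rt})\,d_ry_{rt}$.

{\rm(a)} If the distribution $f''$ lies in $L^2_{\rm loc}$, then $p$ has a version which is a two-parameter semimartingale, for all real semimartingales $x$ and $y$.

{\rm(b)} If not, then for $x_{st}=s+B'_t$ and $y_{st}=B_s$, no version of $(p_{1t})_{t\ge0}$ is an $(\cF_{1t})$-semimartingale, even in the usual one-parameter sense.
\end{theorem}

\begin{proof}
(a) Let $(Y,\eta)$ be the vertical characteristics of $x$, and $(X,\xi)$ the horizontal characteristics of $y$. By the It\^o--Tanaka and occupation time formulae \cite[Chapter VI]{RY}, the conclusion of Lemma \ref{CALC}(c) holds on each vertical line with $\theta=\frac12f''(x)|Y|^2$, except that $\theta$ need not satisfy the mirror image of (\ref{DOM}). The proof of Lemma \ref{CALC}(a) therefore applies, once we check that the terms $\theta X$ and $\theta\xi$ are admissible.

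On $[0,T]^2$, put
$$
\lambda_{st}=\sup_{\ell\le t}(|X_{s\ell}|^2+|\xi_{s\ell}|),\quad
\Lambda=\int\sup_s|Y|^2dt,\quad J=\iint\lambda f''(x)^2|Y|^2.
$$
By Cauchy--Schwarz,
$$
\int\Big(\int|\theta X|^2ds\Big)^{1/2}dt\le(\Lambda J)^{1/2},\qquad
\iint|\theta\xi|\le\Big(\Lambda J\int\lambda_{sT}\,ds\Big)^{1/2}.
$$
So it suffices to prove that $J<\infty$. Since $x$ is continuous, we may replace $(f'')^2$ by $g''=(f'')^21_{[-L,L]}$, where $g'$ is bounded. For almost all $s$,
$$
\tfrac12\int_0^T\lambda g''(x)|Y|^2dt=\int_0^T\lambda\,d_tg(x)-\int_0^T\lambda g'(x)\eta\,dt-\int_0^T\lambda g'(x)Y\,dW'.
$$
As $\lambda$ is increasing in $t$, integration by parts bounds the first term on the right by $2\lambda_{sT}\sup|g(x)|$. The second is at most $C\lambda_{sT}\int\sup_s|\eta|\,dt$. Both bounds are integrable in $s$. The third term is integrable in $s$ by (\ref{LEN}) with $\nu=1$, because
$$
\int\Big(\int\lambda^2|Y|^2dt\Big)^{1/2}ds\le\Lambda^{1/2}\int\lambda_{sT}\,ds<\infty.
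$$

(b) The Gaussian process $\Psi(z)=\int_0^1f(r+z)\,dB_r$ has a continuous version. It is $\cF_{10}$-measurable and independent of $B'$, and $p_{1t}=\Psi(B'_t)$. Suppose that this is a semimartingale. By Stricker's theorem it is one in the filtration generated by $\Psi$ and $B'$, and so also for almost every fixed value of $\Psi$.

A continuous function of one-dimensional Brownian motion is a semimartingale only if the function is a difference of convex functions \cite[Section 5]{CJPS}. Hence $\Psi''$ is almost surely a locally finite measure. Let $\Psi_j$ and $f_j$ be the mollifications of $\Psi$ and $f$ at scale $1/j$. For each $L$, the seminorm $\sup_j\int_{-L}^L|\Psi_j''|\,dz$ is almost surely finite. By Fernique's theorem, it has finite expectation. Since $\Psi_j''(z)=\int_0^1f_j''(r+z)\,dB_r$, we obtain
$$
\sup_j\int_{-L}^L\Big(\int_0^1f_j''(r+z)^2\,dr\Big)^{1/2}dz<\infty.
$$
An interval of length $\frac12$ lies in $[z,z+1]$ for a set of $z$ of measure $\frac12$. So the $f_j''$ are bounded in $L^2$ of every such interval, and $f''\in L^2_{\rm loc}$.
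\end{proof}

The example in (b) is an instance of (\ref{SYS}) with $a=b=0$ and boundary values of bounded characteristics. It applies when $f(z)=|z|^{3/2}$ near $0$. So a difference of convex functions need not suffice, although it does in one parameter.

Now let $\omega$ be any concave modulus of continuity with $\omega(h)/h\to\infty$ as $h\to0$. Consider the Banach space of $2\pi$-periodic functions $f$ for which $f'$ has modulus of continuity $O(\omega)$. The functions $j^{-1}\omega(1/j)\cos jz$ are bounded in this space, but their second derivatives are unbounded in $L^2$. By the closed graph theorem, the space contains an $f$ with $f''\notin L^2_{\rm loc}$. Therefore Theorems \ref{CLOSE} and \ref{MAIN}(c) become false if the Lipschitz condition on $\nabla c$ is replaced by any such modulus, in particular by any H\"older condition.

Two questions remain open. We have not found an exact analogue of Theorem \ref{SHARP} for general equations in several dimensions. Nor have we determined whether continuity of $p$ in Theorem \ref{CLOSE}(b) is automatic when $c$ is globally Lipschitz but unbounded.

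\end{document}
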